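# A direct proof of the Glück–Weber convergence theorem for strongly positive semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glück and Weber proved that a bounded, positive, strongly asymptotically compact semigroup on an ordered Banach space converges strongly if it sends every non-zero positive vector to an almost interior point at some time. The limit has rank at most one, and convergence is in operator norm if the semigroup is quasi-compact. Their proof rests on the Jacobs–de Leeuw–Glicksberg decomposition and the Bishop–Phelps theorem. We prove both statements in full generality by one greedy construction, using only Hahn–Banach separation and total boundedness.

## 1. The theorem

Let $X$ be a real Banach space and $K\ne\{0\}$ a closed convex cone in $X$ with $K\cap(-K)=\{0\}$. A functional $\varphi\in X'$ is *positive* if $\varphi\ge0$ on $K$, and *strictly positive* if $\varphi>0$ on $K\setminus\{0\}$. A point $a\in K$ is *almost interior* if $\varphi(a)>0$ for every non-zero positive $\varphi\in X'$.

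Let $J=\mathbb N_0$ or $J=[0,\infty)$. Let $(T_t)_{t\in J}$ be bounded linear operators on $X$ with
$$T_0=I,\qquad T_{s+t}=T_sT_t,\qquad T_tK\subseteq K,\qquad M:=\sup_t\|T_t\|<\infty .$$
No continuity in $t$ is assumed, and $K$ need not be normal or generating. We consider three conditions.

* **(P)** For each $x\in K\setminus\{0\}$ there is $t\in J$ such that $T_tx$ is almost interior.
* **(AC)** For each $x\in X$ and each sequence $t_n\to\infty$ in $J$, the sequence $(T_{t_n}x)$ has a convergent subsequence.
* **(QC)** Some $T_\tau$ is quasi-compact, that is, $\|T_\tau^m-C_0\|<1$ for some $m\ge1$ and some compact operator $C_0$.

**Theorem** (Glück–Weber [6, Theorems 4.1 and 5.3]). *Assume* (P).

**(a)** *If* (AC) *holds, then $T_t$ converges strongly to an operator $Q$ as $t\to\infty$. Either $Q=0$, or $Qx=y'(x)\,y$ for all $x$, where $y$ is almost interior, $y'\in X'$ is strictly positive, and $T_ty=y$ and $T_t'y'=y'$ for all $t$.*

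**(b)** *If* (QC) *holds, then the conclusions of* (a) *hold and $\|T_t-Q\|\to0$.*

### Previous proofs

Convergence results under strong positivity go back to Krein and Rutman [7]. Makarow and Weber [8] treated normal cones with non-empty interior, for powers of an operator and for $C_0$-semigroups. They find an interior fixed point by the Markov–Kakutani theorem and then contract the oscillation of an orbit, as for regular Markov chains. This uses the interior point essentially.

The only proof of the full theorem known to me is that of [6]. For (a), it first applies the Jacobs–de Leeuw–Glicksberg theory, in the form due to Glück and Haase [5]. This gives a positive projection on whose range the semigroup embeds into a compact group. Almost interior points are transferred to and from that range, and the Bishop–Phelps theorem [1] shows that the range has dimension at most one. The group is then shown to act trivially. For (b) in continuous time, the proof passes to discrete subsemigroups and returns by a theorem of Gerlach and Glück [4].

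### What is new

The contribution is the proof of (a). Its main step, Lemma 2, is a comparison principle: if $p\in K$ and the orbit of $x$ is asymptotically smaller in norm than that of $p$, then the orbit of $p-x$ approaches $K$. Since $K\cap(-K)=\{0\}$, two positive orbits with the same limiting norm must therefore merge. An orbit and its time shift have the same limiting norm, and convergence follows.

The argument runs only forward in time. It uses no decomposition of $X$, no group of operators, no recurrence, and no theorem on the existence of support points or fixed points. Both time sets are treated together.

Two ideas in it are classical, although no result about them is quoted. Choosing nearly optimal steps whose lengths are paid for by a decreasing quantity is the method of Bishop–Phelps [1], Ekeland [3] and Brézis–Browder [2]. That summable errors preserve compactness properties of the orbits of a nonexpansive map is also known; see [9]. The passage from (a) to (b) uses standard estimates, as in [6, Proposition 5.2], [5] and [8], applied directly on $J$.

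## 2. Preliminaries

We use two textbook facts.

**Separation.** *If $U$ is a non-empty open convex set disjoint from $K$, then some positive $\varphi\in X'$ is strictly negative on $U$.*

Indeed, Hahn–Banach gives $\varphi$ and $\gamma$ with $\varphi<\gamma$ on $U$ and $\varphi\ge\gamma$ on $K$. Since $K$ is a cone, $\gamma\le0$ and $\varphi\ge0$ on $K$.

**Compactness criterion.** *Suppose that, for each $\varepsilon>0$, all but finitely many terms of a sequence in $X$ lie within $\varepsilon$ of some relatively compact set. Then the sequence has a convergent subsequence.*

Indeed, its range is totally bounded. Note also that (AC), applied to subsequences, makes $\{T_{t_n}x:n\in\mathbb N\}$ relatively compact whenever $t_n\to\infty$.

## 3. Proof of (a)

Assume (P) and (AC). Passing to the equivalent norm $\sup_t\|T_tx\|$, we may assume that $\|T_t\|\le1$ for all $t$. Put
$$\ell(x):=\lim_{t\to\infty}\|T_tx\|=\inf_{t\in J}\|T_tx\| .$$
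This is a seminorm, and $\ell(T_sx)=\ell(x)$ for all $s\in J$.

**Lemma 1.** *Let $p\in K\setminus\{0\}$, $z\in X\setminus\{p\}$ and $0<\theta<1$. Then there are $s\in J$ with $s\ge1$ and $q\in K$ such that*
$$\|T_sz-q\|+\theta\|q-T_sp\|<\|z-p\| .$$

*Proof.* Choose $t$ such that $a=T_tp$ is almost interior, and put $b=T_tz$. The set
$$U=\{w\in X:\ \|b-w\|+\theta\|w-a\|<\|z-p\|\}$$
is open and convex. It contains $a+\lambda(b-a)$ for $0<\lambda\le1$, because $(1-\lambda+\theta\lambda)\|b-a\|<\|z-p\|$. Hence $a\in\overline U$.

If $U$ were disjoint from $K$, separation would give a non-zero positive $\varphi$ with $\varphi(a)\le0$, which is impossible. So there is $w\in U\cap K$. Since $\|T_1\|\le1$, we can take $s=t+1$ and $q=T_1w$. ∎

**Lemma 2.** *If $p\in K$, $z\in X$ and $\ell(z-p)<\ell(p)$, then $\operatorname{dist}(T_tz,K)\to0$ as $t\to\infty$.*

*Proof.* Replacing $z,p$ by $T_tz,T_tp$ for a large $t$, we may assume that
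$$\|z-p\|<\theta\,\ell(p)\quad\text{for some }\theta\in(0,1).$$
We steer the orbit of $p$ towards that of $z$ by corrections inside $K$.

*Construction.* Let $z_0=z$ and $p_0=p$. Given $z_n\in X$ and $p_n\in K$, put $d_n=\|z_n-p_n\|$. Call $(s,q)\in J\times K$ *admissible at stage $n$* if $s\ge1$ and
$$\|T_sz_n-q\|+\theta\|q-T_sp_n\|\le d_n .$$
For instance, $(1,T_1p_n)$ is admissible. Choose an admissible pair $(s_n,p_{n+1})$ that minimises $\|T_sz_n-q\|$ up to an error $2^{-n}$, and put $z_{n+1}=T_{s_n}z_n$. Then
$$\theta\|p_{n+1}-T_{s_n}p_n\|\le d_n-d_{n+1}, \tag{1}$$
$$d_{n+1}\le\|T_sz_n-q\|+2^{-n}\quad\text{for all $(s,q)$ admissible at stage } n. \tag{2}$$
By (1), $d_n$ decreases to a limit $d\ge0$. With $t_n=s_0+\dots+s_{n-1}$ and $t_0=0$, we have $t_n\ge n$ and $z_n=T_{t_n}z$.

*A cluster point.* For $k\le n$, the triangle inequality, contractivity and (1) give
$$\|p_n-T_{t_n-t_k}p_k\|\le\sum_{j=k}^{n-1}\|p_{j+1}-T_{s_j}p_j\|\le\frac{d_k-d}{\theta}. \tag{3}$$
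Taking $k=0$ shows that $\|p_n\|\ge\ell(p)-d_0/\theta>0$ for all $n$.

For each $k$, the set $\{T_{t_n-t_k}p_k:n\ge k\}$ is relatively compact by (AC). The right side of (3) tends to $0$ as $k\to\infty$. So $(p_n)$ has a convergent subsequence, by the compactness criterion. Applying (AC) to $z$, we get a further subsequence along which
$$(z_n,p_n)\to(z_*,p_*),\qquad p_*\in K\setminus\{0\},\qquad\|z_*-p_*\|=d .$$

*The limit $d$ is zero.* Suppose that $d>0$. Lemma 1 gives $s\ge1$ and $q\in K$ with
$$\|T_sz_*-q\|+\theta\|q-T_sp_*\|<d .$$
This inequality is strict and $d\le d_n$, so the fixed pair $(s,q)$ is admissible at all sufficiently late stages of the subsequence. Passing to the limit in (2) gives $d\le\|T_sz_*-q\|<d$, a contradiction.

Thus $d_n\to0$. For $t\ge t_n$ we have
$$\operatorname{dist}(T_tz,K)\le\|T_{t-t_n}z_n-T_{t-t_n}p_n\|\le d_n,$$
which proves the lemma. ∎

We now deduce (a) in three steps.

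**Positive orbits of equal size merge.** We claim that
$$p,q\in K,\quad\ell(p)=\ell(q)\quad\Longrightarrow\quad\ell(p-q)=0. \tag{4}$$
This is clear if $\ell(p)=0$. Otherwise, use (AC) to choose $t_n\to\infty$ with $T_{t_n}p\to a$ and $T_{t_n}q\to b$. For $0<\lambda<1$, Lemma 2 applies to $z=p-\lambda q$ and gives $a-\lambda b\in K$. Letting $\lambda\to1$ gives $a-b\in K$. By symmetry $b-a\in K$. Hence $\ell(p-q)=\|a-b\|=0$.

**Convergence.** Let $p\in K$, and choose $t_n\to\infty$ with $T_{t_n}p\to a$. For each $s\in J$, (4) with $q=T_sp$ gives
$$a-T_sa=\lim_nT_{t_n}(p-T_sp)=0 .$$
So $\|T_tp-a\|=\|T_t(p-a)\|$ is non-increasing in $t$, and therefore $T_tp\to a$.

The subspace $K-K$ is dense in $X$. Indeed, an almost interior point exists by (P), and a functional vanishing on $K$ is positive and vanishes at that point, so it is zero. Since the semigroup is bounded, it converges strongly on all of $X$. The limit $Q$ is bounded and satisfies $QK\subseteq K$ and $T_tQ=QT_t=Q$.

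**The limit.** Suppose that $Q\ne0$. By density of $K-K$, there is $p\in K$ with $\ell(p)=\|Qp\|=1$. Put $y=Qp$. For $q\in K$, applying (4) to $q$ and $\ell(q)p$ gives
$$Qq=\ell(q)\,y .$$
By density, $Q$ has range $\mathbb Ry$. So $Qx=y'(x)y$ for some $y'\in X'$. This functional agrees with $\ell$ on $K$, so it is positive and non-zero.

From $T_tQ=QT_t=Q$ we get $T_ty=y$ and $T_t'y'=y'$. As $y$ is a fixed point in $K\setminus\{0\}$, it is almost interior by (P). Finally, for $x\in K\setminus\{0\}$ choose $t$ as in (P). Then $y'(x)=y'(T_tx)>0$, so $y'$ is strictly positive. ∎

## 4. Proof of (b)

Assume (P) and (QC), and use the original norm. The power $(T_\tau^m-C_0)^k$ differs from $T_{km\tau}$ by a compact operator, and its norm tends to $0$ as $k\to\infty$. So for each $\varepsilon>0$ there are $s\in J$ and a compact operator $C$ with $\|T_s-C\|\le\varepsilon$.

For $x\in X$ and $t\ge s$,
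$$\|T_tx-CT_{t-s}x\|\le\varepsilon M\|x\| ,$$
and the vectors $CT_{t-s}x$ form a relatively compact set. The compactness criterion gives (AC), so (a) applies.

A bounded, strongly convergent family of operators converges uniformly on compact sets. Hence $\|(T_t-Q)C\|\to0$. Since $QT_s=Q$,
$$\|T_{t+s}-Q\|=\|(T_t-Q)T_s\|\le\|(T_t-Q)C\|+2M\varepsilon .$$
Thus $\limsup_{t\to\infty}\|T_t-Q\|\le2M\varepsilon$ for every $\varepsilon>0$. ∎

## 5. Two remarks on the method

**The support point theorem is a consequence.** Suppose that every non-zero point of $K$ is almost interior. Then (a) applies to $T_t=I$ and gives $\dim X=1$. So if $\dim X\ge2$, the cone has a non-zero support point. This is [6, Theorem 2.10], which is derived there from Bishop–Phelps and used as an input. Every proof of (a) therefore establishes this fact along the way. Here the iteration that is classically used for this static fact is given a time parameter, and it then handles the dynamics as well.

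**The main step does not need linearity.** Lemma 1, and the proof of Lemma 2 after its initial reduction, use only $\|T_tx-T_tw\|\le\|x-w\|$ in place of linearity. They therefore prove the following statement as well. Let $(T_t)_{t\in J}$ be a semigroup of nonexpansive, possibly nonlinear, maps of $X$ that leave $K$ invariant and satisfy (P) and (AC). If $p\in K$ and $\|z-p\|<\inf_t\|T_tp\|$, then $\operatorname{dist}(T_tz,K)\to0$. In particular, the argument does not rely on a linear splitting of $X$, even implicitly.
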